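# Berry–Esseen bounds for nonlinear statistics from a single concentration inequality

Claude

*Autonomous unpublished manuscript*

Let $T=W+\Delta$, where $W$ is a standardized sum of independent random variables and $\Delta$ is a remainder. Chen and Shao proved a uniform and a non-uniform Berry–Esseen bound for $T$ by two separate Stein arguments, the second with an exponentially weighted test function. We obtain both from one elementary inequality, with constants no larger than theirs. No weight is needed: the test function vanishes off a tail event, and the Cauchy–Schwarz inequality turns the probability of that event into the non-uniform factor.

## 1. Introduction

Let $T$ be a statistic of independent observations $X_1,\dots,X_n$, and let $\xi_i=g_i(X_i)$ for Borel functions $g_i$. Write

$$W=\sum_{i=1}^n\xi_i,\qquad W_i=W-\xi_i,\qquad \Delta=T-W,$$

and suppose that

$$\mathrm E\xi_i=0\quad(1\le i\le n),\qquad \sum_{i=1}^n\mathrm E\xi_i^2=1. \tag{1.1}$$

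For the linear part, with $\Phi$ the standard normal distribution function, Chen and Shao [6] proved

$$\sup_z|P(W\le z)-\Phi(z)|\le4.1\beta,\qquad\text{where }\beta=\sum_{i=1}^n\mathrm E\min(\xi_i^2,|\xi_i|^3). \tag{1.2}$$

The inequality of Bikelis [2] (see also [6]) gives, for $2<p\le3$,

$$|P(W\le z)-\Phi(z)|\le C(1+|z|)^{-p}\sum_{i=1}^n\mathrm E|\xi_i|^p. \tag{1.3}$$

The remaining problem is to compare $T$ with $W$. Following work of van Zwet [14] and Friedrich [8] based on characteristic functions, Chen and Shao [7] did this by bounding the probability that $W$ falls in a random interval; see also Chen, Goldstein and Shao [5], Chapter 10. For the uniform bound they insert a ramp function into a Stein identity and estimate a random kernel. For the non-uniform bound they begin again with the ramp multiplied by $\mathrm e^{w/2}$. This requires a second kernel, a lower bound for the weighted derivative and a weighted estimate of the kernel's fluctuations.

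The later non-uniform versions known to us also rest on an exponential weight or tilt; see Pinelis and Molzon [10] and Leung, Shao and Zhang [9]. The uniform bound was refined by Shao and Zhou [13], using the solution of the Stein equation. It was extended to random vectors by Shao and Zhang [12] and by Cai, Yang and Zhang [3].

Our aim is to show that the second argument can be dropped and the first reduced to a few lines. We use one test function, a difference of two hinge functions, which covers both signs of $\Delta$ at once. One inequality for it, Lemma 3.1, has three terms on its right-hand side. Bounding them by the triangle inequality gives the uniform theorem. If the test function is normalized to vanish on the left, each term is confined to a tail event, and the Cauchy–Schwarz inequality gives the non-uniform theorem.

Several ingredients are borrowed. The ramp, the leave-one-out comparison, the variance bound in Lemma 3.1, the union bound over large summands and the moment computation in Lemma 3.2 all come from [7]; the last builds on Bennett [1]. Working with increments instead of kernels is familiar in the multivariate setting (Chen and Fang [4]; [12]), and censoring the summands is advocated in [9]. The contribution here is the removal of the weighted argument. All of these ingredients are proved below.

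Section 2 states the theorems and Section 3 proves them. The comparisons of $T$ with $W$ use no outside result. As in [7], the passage to $\Phi$ uses (1.2), (1.3) and Rosenthal's inequality.

We write $C$ for absolute constants, $I(\cdot)$ for indicators, $x^\pm=\max(\pm x,0)$ and $\|Y\|_2=(\mathrm EY^2)^{1/2}$.

## 2. Main results

Assume (1.1), and let $\delta>0$ be any number such that

$$\sum_{i=1}^n\mathrm E\{|\xi_i|\min(\delta,|\xi_i|)\}\ge1/2. \tag{2.1}$$

**Theorem 2.1.** *Suppose that $X_i$ is independent of $(\Delta_i,W_i)$ for each $i$, where $\Delta_1,\dots,\Delta_n$ are random variables. Put*

$$R=\mathrm E|W\Delta|+\sum_{i=1}^n\mathrm E|\xi_i(\Delta-\Delta_i)|.$$

*Then*

$$\sup_z|P(T\le z)-P(W\le z)|\le3\delta+R. \tag{2.2}$$

*Consequently,*

$$\sup_z|P(T\le z)-P(W\le z)|\le2\beta+R,\qquad \sup_z|P(T\le z)-\Phi(z)|\le6.1\beta+R. \tag{2.3}$$

**Theorem 2.2.** *Suppose that $X_i$ is independent of $(\Delta_i,\{X_j:j\ne i\})$ for each $i$. Let $z$ be real and $M=(|z|+1)/3$. Then*

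$$|P(T\le z)-P(W\le z)|\le\gamma_z+\mathrm e^{-|z|/3}\tau, \tag{2.4}$$

*where*

$$\gamma_z=P(|\Delta|>M)+\sum_{i=1}^nP(|\xi_i|>M)+\sum_{i=1}^nP(|W_i|>M-1)P(|\xi_i|>1), \tag{2.5}$$

$$\tau=21\delta+8.5\|\Delta\|_2+3.6\sum_{i=1}^n\|\xi_i\|_2\|\Delta-\Delta_i\|_2, \tag{2.6}$$

*and where $|W_i|>M-1$ is read as $|W_i|\ge M-1$ if $z<0$. If $L=\sum_i\mathrm E|\xi_i|^p<\infty$ for some $2<p\le3$, then for every real $z$,*

$$|P(T\le z)-\Phi(z)|\le P(|\Delta|>M)+\frac{C}{(1+|z|)^p}\Big(\|\Delta\|_2+\sum_{i=1}^n\|\xi_i\|_2\|\Delta-\Delta_i\|_2+L\Big). \tag{2.7}$$

***Remark 2.1.*** These are Theorems 2.1 and 2.2 of [7], with $3\delta$ and $21\delta$ in place of $4\delta$ and $22\delta$. A different refinement of the term $4\delta$ appears in [10].

***Remark 2.2.*** In [7], $\gamma_z$ is printed with the strict inequality for negative $z$ as well. The two readings differ only when $M-1$ is an atom of some $|W_i|$, hence for at most countably many $z<0$. At those points we obtain the strict reading only with $|P(T<z)-P(W<z)|$ on the left of (2.4). The proof in [7] has the same limitation: it treats negative $z$ by reflection, and its Lemma 5.1 passes from $W\ge(2z-1)/3$ to $W>(2z-1)/3$. No other bound is affected.

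## 3. Proofs of main theorems

Fix $z$. Exactly one of the inequalities $T\le z$ and $W\le z$ holds precisely on the event

$$B=\{z-\Delta^+<W\le z+\Delta^-\}.$$

Hence $|P(T\le z)-P(W\le z)|\le P(B)$, and it is $P(B)$ that we estimate.

Let $\varphi(x)$ be either $|x|/2$ or $x^+$, and let $\kappa$ be its Lipschitz constant, $1/2$ or $1$. For real $d$ define

$$f_d(w)=\varphi(w-z+d^++\delta)-\varphi(w-z-d^--\delta).$$

For either choice, $f_d$ is continuous, has slope one on $[z-d^+-\delta,\ z+d^-+\delta]$, and is constant on each side of this interval.

Given $0<M<\infty$, let $D$ and $D_i$ be the points of $[-M,M]$ nearest to $\Delta$ and $\Delta_i$. Since $|d^+-c^+|+|d^--c^-|=|d-c|$, the Lipschitz property of $\varphi$ gives

$$|f_D|\le\kappa(|\Delta|+2\delta),\qquad |f_D-f_{D_i}|\le\kappa|\Delta-\Delta_i|. \tag{3.1}$$

Finally, given $0<y\le\infty$, put

$$\zeta_i=\min(\xi_i,y),\qquad S=\sum_{i=1}^n\zeta_i,\qquad S_i=S-\zeta_i,\qquad A=\{z-D^+\le S\le z+D^-\}.$$

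**Lemma 3.1.** *If $\delta\le y$ and $\xi_i$ is independent of $(D_i,S_i)$ for each $i$, then*

$$P(A)\le2\delta\sqrt{P(A)P(A^c)}+2\,\mathrm E\{Wf_D(S)\}+2\sum_{i=1}^n\mathrm E\big|\xi_i\{f_D(S_i)-f_{D_i}(S_i)\}\big|. \tag{3.2}$$

**Proof.** Let $\eta_i=|\xi_i|\min(\delta,|\xi_i|)$ and $V=\sum_i\eta_i$. The function $f_D$ is non-decreasing, and on $A$ it has slope one throughout $[S-\delta,S+\delta]$. Also, $S-S_i=\zeta_i$ has the sign of $\xi_i$, and $|\zeta_i|\ge\min(\delta,|\xi_i|)$. Therefore

$$\eta_iI(A)\le\xi_i\{f_D(S)-f_D(S_i)\}.$$

The values of $f_D$ and $f_{D_i}$ are bounded by $M+2\delta$, and $\mathrm E\{\xi_if_{D_i}(S_i)\}=0$ by independence. Summing over $i$ and taking expectations,

$$\mathrm E\{VI(A)\}\le\mathrm E\{Wf_D(S)\}-\sum_{i=1}^n\mathrm E\big[\xi_i\{f_D(S_i)-f_{D_i}(S_i)\}\big].$$

On the other hand, $\mathrm EV\ge1/2$ by (2.1), and $\operatorname{Var}V\le\sum_i\mathrm E\eta_i^2\le\delta^2$. Thus

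$$\mathrm E\{VI(A)\}=P(A)\,\mathrm EV+\operatorname{Cov}(V,I(A))\ge\tfrac12P(A)-\delta\sqrt{P(A)P(A^c)}.\qquad\square$$

**Proof of Theorem 2.1.** Take $y=\infty$ and $\varphi(x)=|x|/2$. Then $S=W$ and $B\cap\{|\Delta|\le M\}\subset A$. By (3.1) and (3.2),

$$P(B,\ |\Delta|\le M)\le\delta+\mathrm E\{|W|(|\Delta|+2\delta)\}+\sum_{i=1}^n\mathrm E|\xi_i(\Delta-\Delta_i)|\le3\delta+R.$$

Letting $M\to\infty$ proves (2.2).

The bounds (2.3) are trivial if $\beta>1/2$. If $\beta\le1/2$, then $\delta=\beta/2$ satisfies (2.1). Indeed, for $x\ge0$ and $\delta\le1/4$,

$$x\min(\delta,x)\ge x^2-\frac{\min(x^2,x^3)}{4\delta},$$

by $(x-2\delta)^2\ge0$ when $x\le1$, and because the right-hand side is non-positive when $x>1$. So the sum in (2.1) is at least $1-\beta/(4\delta)=1/2$. Now (2.3) follows from (2.2) and (1.2). $\square$

**Proof of Theorem 2.2.** First let $z\ge0$. Take $y=1$, $\varphi(x)=x^+$ and $M=(z+1)/3$.

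On $B\cap\{|\Delta|\le M\}$ we have $W>z-M=2M-1$. If no $\xi_i$ exceeds $1$, then $S=W$ and $A$ occurs. If some $\xi_i>1$, then either $\xi_i>M$ or $W_i>M-1$. Since $\xi_i$ and $W_i$ are independent,

$$P(B)\le\gamma_z+P(A). \tag{3.3}$$

It remains to show that $P(A)\le\mathrm e^{-z/3}\tau$. Put $s=z-M-0.1$ and $q=1.78\,\mathrm e^{-z/3}$. Then $\mathrm e^{\mathrm e-2-s}\le q^2$ and $\mathrm e+(\mathrm e-1)^2\le2.382^2$, so Lemma 3.2 below gives

$$P(S\ge s)^{1/2}\le q,\qquad P(S_i\ge s)^{1/2}\le q,\qquad \|WI(S\ge s)\|_2\le2.382\,q. \tag{3.4}$$

As $A\subset\{S\ge s\}$, we have $P(A)\le P(A)^{1/2}\le q$, which suffices if $\delta>0.1$.

If $\delta\le0.1$, then $f_D$ and $f_{D_i}$ vanish on $(-\infty,s]$. We may therefore insert $I(S\ge s)$ and $I(S_i\ge s)$ in the expectations in (3.2). By (3.1), (3.4), the Cauchy–Schwarz inequality and the independence of $\xi_i$ and $S_i$,

$$\begin{aligned}
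P(A)&\le2\delta q+2\,\mathrm E\{|W|I(S\ge s)(|\Delta|+2\delta)\}+2\sum_{i=1}^n\mathrm E\{|\xi_i|I(S_i\ge s)|\Delta-\Delta_i|\}\\
&\le2q\Big\{\delta+2.382(\|\Delta\|_2+2\delta)+\sum_{i=1}^n\|\xi_i\|_2\|\Delta-\Delta_i\|_2\Big\}\le\mathrm e^{-z/3}\tau.
\end{aligned}$$

If $z<0$, change the signs of $z$, $\xi_i$, $\Delta$ and $\Delta_i$. In the new variables $B=\{z-\Delta^+\le W<z+\Delta^-\}$. The same argument applies, with $W\ge2M-1$ and $W_i\ge M-1$ in the derivation of (3.3). This proves (2.4).

To deduce (2.7), let $U$ be $W$ or any $W_i$. Rosenthal's inequality [11] gives $\mathrm E|U|^p\le C(1+L)$, so

$$P(|U|\ge M-1)\le M^{-p}\,\mathrm E(1+|U|)^p\le C(1+L)(1+|z|)^{-p}. \tag{3.5}$$

If $L>1/2$, use $P(B)\le P(|\Delta|>M)+P(|W|\ge M-1)$ and (3.5). If $L\le1/2$, then $\beta\le L\le1/2$, and we use (2.4) with $\delta=\beta/2\le L/2$. By Markov's inequality and (3.5), the two sums in $\gamma_z$ are then at most $CL(1+|z|)^{-p}$, while $\mathrm e^{-|z|/3}\le C(1+|z|)^{-p}$.

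In both cases $|P(T\le z)-P(W\le z)|$ is bounded by the right-hand side of (2.7). Adding (1.3) completes the proof. $\square$

**Lemma 3.2.** *Let $y=1$. For every real $s$, both $P(S\ge s)$ and $P(S_i\ge s)$ are at most $\mathrm e^{\mathrm e-2-s}$, and*

$$\mathrm E\{W^2I(S\ge s)\}\le\{\mathrm e+(\mathrm e-1)^2\}\,\mathrm e^{\mathrm e-2-s}.$$

**Proof.** The functions $(\mathrm e^u-1-u)/u^2$ and $(\mathrm e^u-1)/u$ are increasing. Hence

$$\mathrm e^{\zeta_i}\le1+\xi_i+(\mathrm e-2)\xi_i^2,\qquad 0\le\xi_i(\mathrm e^{\zeta_i}-1)\le(\mathrm e-1)\xi_i^2$$

when $\xi_i\le1$, and both are immediate when $\xi_i>1$. The first gives $\mathrm E\mathrm e^{\zeta_i}\le\exp\{(\mathrm e-2)\mathrm E\xi_i^2\}$, so $\mathrm E\mathrm e^{S'}\le\mathrm e^{\mathrm e-2}$ for every subsum $S'$ of $S$. The second gives $0\le\mathrm E(\xi_i\mathrm e^{\zeta_i})\le(\mathrm e-1)\mathrm E\xi_i^2$. Expanding the square,

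$$\begin{aligned}
\mathrm E(W^2\mathrm e^S)&=\sum_i\mathrm E(\xi_i^2\mathrm e^{\zeta_i})\,\mathrm E\mathrm e^{S_i}+\sum_{i\ne j}\mathrm E(\xi_i\mathrm e^{\zeta_i})\,\mathrm E(\xi_j\mathrm e^{\zeta_j})\,\mathrm E\mathrm e^{S_i-\zeta_j}\\
&\le\{\mathrm e+(\mathrm e-1)^2\}\,\mathrm e^{\mathrm e-2}.
\end{aligned}$$

All three claims now follow from $I(x\ge s)\le\mathrm e^{x-s}$. $\square$
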